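# Optimal rates for testing independence among random vectors in $L_1$-norm under arbitrary marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much $L_1$ dependence among $p$ random vectors can be detected from $n$ observations when nothing is assumed about the marginal distributions. Only the ratio of the joint law to the product of the marginals is required to be regular, with Hölder exponent $s_l$ in the $l$th vector, whose dimension is $d_l$. Put $\gamma=\sum_l d_l/s_l$ and $\gamma_*=\max_l d_l/s_l$. For all exponents and all dimensions, the minimax separation is of order
$$\max\left\{n^{-2/(4+\gamma)},\ n^{-3/(4+\gamma+\gamma_*)}\right\}.$$
The first term is the classical rate. The second takes over when $2\gamma_*-\gamma>4$. It is the price of not knowing the marginals, and we find how many unpaired observations are needed to remove it. The rate is attained by a test whose critical value is explicit and valid for every sample size and every product law. A version without tuning parameters adapts to the smoothness and to the intrinsic dimensions of the marginals. It loses a power of $\log\log n$, and we prove that this loss is unavoidable in both regimes.

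**Keywords:** Adaptation; bandwidth selection; distribution-free tests; independence test; $L_1$-distance; minimax separation; Poissonization.

**MSC2020:** 62G10; 62C20, 62H15.

## 1. Introduction

Deciding whether several random vectors are mutually independent is one of the oldest problems of nonparametric statistics. Omnibus tests have been built from distribution functions (Hoeffding, 1948; Blum, Kiefer and Rosenblatt, 1961), characteristic functions (Székely, Rizzo and Bakirov, 2007), reproducing kernels (Pfister et al., 2018) and density estimates (Rosenblatt, 1975). Among the distances between the joint law and the product of its marginals, the $L_1$-distance has a special place. It is always finite, it needs no regularity, and it does not depend on the coordinates in which each vector is recorded.

Gretton and Györfi (2010) studied this distance with histograms. Berrahou, Bouzebda and Douge (2021) proved that its kernel version is asymptotically normal under independence for every density, provided that the bandwidth satisfies $h_n\to0$ and $nh_n^{3d}\to\infty$, where $d$ is the total dimension. They also computed its power against alternatives at distance $n^{-1/2}h_n^{-d/4}$, and left open the choice of bandwidth that maximizes the power. A more basic question lies behind this one. *If the marginals are unrestricted, what is the smallest $L_1$ dependence that any test can detect?*

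The minimax theory available for continuous data does restrict the marginals. Following Ingster (1989), the rate $n^{-2s/(4s+d)}$ was obtained for $L_2$ separation and smoothness $s$ by Berrett, Kontoyiannis and Samworth (2021), Albert et al. (2022), Kim, Balakrishnan and Wasserman (2022) and Li and Yuan (2024). In these works the densities are bounded or smooth. For finite alphabets the problem without such a restriction was solved by Diakonikolas and Kane (2016). For a $k_1\times k_2$ table with $k_1\ge k_2$, the $L_1$ separation is of order
$$(k_1k_2)^{1/4}n^{-1/2}\max\{1,(k_1/n)^{1/4}\}.\tag{1.1}$$

In the continuous case some condition on the alternative is necessary (Berrett, Kontoyiannis and Samworth, 2021, Theorem 1). We place it on the dependence alone, by assuming that the ratio of the joint law to the product of the marginals is Hölder continuous. This parallels distribution-free regression, where the regression function is smooth and the design is arbitrary (Györfi et al., 2002). The estimation of smooth density ratios is studied by Kpotufe (2017) and Holzmann and Meister (2026). The marginals may be unbounded, discrete or singular.

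We find the minimax separation in this model for all smoothness exponents and all dimensions. We also find the exact order of the cost of selecting the bandwidths from the data. As far as we know, neither was available before. The main difficulty concerns smoothness above one. An arbitrary marginal may concentrate near the zero set of the dependence, and then binning destroys the signal. Local polynomials would retain it, but they must be normalized by a covariance matrix that cannot be estimated when its rank exceeds the sample size. We use polynomial features at all scales simultaneously, and we analyse the normalization without requiring the empirical covariance to be consistent.

Several ingredients come from earlier work. Normalizing each marginal by its regularized covariance is due, in this context, to Fukumizu et al. (2008). It is also a matrix form of the flattening of Diakonikolas and Kane (2016). Hagrass, Sriperumbudur and Li (2024) obtained optimal two-sample rates by regularizing a fixed bounded kernel; for Sobolev kernels, boundedness means smoothness above half the dimension. Studentizing a statistic on a separate part of the sample follows Shekhar, Kim and Ramdas (2023). Our exchangeability argument is in the spirit of Forster and Warmuth (2002). The lower bounds combine the multiscale priors of Spokoiny (1996) and Ingster (2000) with the heavy and light cells of Chan et al. (2014) and Diakonikolas and Kane (2016).

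Section 2 introduces the model and the statistic. Section 3 gives the minimax rate and finite-sample guarantees. Section 4 treats local alternatives, and Section 5 treats the choice of bandwidth. Section 6 concludes. The theorems are proved in Appendix A, using lemmas proved in Appendix B and two known results recalled in Appendix C.

## 2. Notation and setting

Let $p\ge2$, and let $Z=(X^1,\dots,X^p)$ have law $P$, with $X^l\in[0,1]^{d_l}$. Write $\mu_l$ for the law of $X^l$ and $Q=\mu_1\otimes\dots\otimes\mu_p$. We test
$$\mathcal H_0: P=Q\qquad\text{against}\qquad \mathcal H_1:\|P-Q\|_1>0.$$
Here $\|\cdot\|_1$ is the total variation norm, which equals $\int|f-\prod_lf_l|$ when densities exist. Vectors in $\mathbb R^{d_l}$ are first mapped into the cube by a fixed increasing bijection $\mathbb R\to(0,1)$ in each coordinate. This changes neither $\mathcal H_0$ nor the distance.

We observe $n$ independent copies of $Z$. We also allow $m\ge0$ further independent copies of each $X^l$, called unpaired observations. The usual problem is $m=0$. A test has *level* $\alpha$ if it rejects with probability at most $\alpha$ under every product law.

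Write $\|u\|_s\le L$ if the partial derivatives of $u$ of order at most $\lceil s\rceil-1$ are bounded by $L$, and those of order $\lceil s\rceil-1$ are Hölder with exponent $s-\lceil s\rceil+1$ and constant $L$. For $\mathbf s=(s_1,\dots,s_p)\in(0,\infty)^p$, let $\mathcal P(\mathbf s,L)$ be the set of laws such that
$$dP=(1+g)\,dQ,$$
where, for each $l$, the function $x_l\mapsto g(x_1,\dots,x_p)$ has $\|\cdot\|_{s_l}\le L$ whatever the values of the other variables. Put $\chi(P)=\|g\|_{L_2(Q)}$, so that $\chi(P)\ge\|P-Q\|_1$.

The *minimax separation* $\varepsilon^*_n$ is the infimum of those $\varepsilon$ for which some level $\alpha$ test has power at least $1-\beta$ against every $P\in\mathcal P(\mathbf s,L)$ with $\|P-Q\|_1\ge\varepsilon$.

Set $\gamma_l=d_l/s_l$, $\gamma=\sum_l\gamma_l$ and $\gamma_*=\max_l\gamma_l$. For $\Lambda\ge1$, define
$$\varepsilon_n(\Lambda)=\max\left\{\Big(\frac{\Lambda}{n^2}\Big)^{1/(4+\gamma)},\ \Big(\frac{\Lambda}{n^2(n+m)}\Big)^{1/(4+\gamma+\gamma_*)}\right\}.$$
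This is the unique solution of
$$n^2\varepsilon^{4+\gamma}\min\{1,(n+m)\varepsilon^{\gamma_*}\}=\Lambda.\tag{2.1}$$

The dyadic cubes of *level* $j$ are the $2^{jd_l}$ cubes of side $2^{-j}$ that partition $[0,1]^{d_l}$. The following condition describes marginals of lower intrinsic dimension.

**(A)** For some $A\ge1$ and $\nu_l\in(0,d_l]$, at most $A2^{j\nu_l}$ cubes of level $j$ have positive $\mu_l$-measure, for all $j\ge0$ and all $l$.

Every law satisfies (A) with $A=1$ and $\nu_l=d_l$.

**The statistic.** Let $N=\lfloor n/(3p+2)\rfloor\ge1$ and $M=N+m$. Dividing the data into disjoint groups gives the following independent samples:

- for each $l$, a sample $X^l_1,\dots,X^l_M$ from $\mu_l$;
- two samples $(Z_i)$ and $(Z_i')$ of size $N$ from $P$;
- two samples $(\tilde Z_i)$ and $(\tilde Z'_i)$ of size $N$ from $Q$, each point being assembled from the components of $p$ different observations.

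Let $\varphi_l$ be a measurable map from $[0,1]^{d_l}$ into the unit ball of a Euclidean space, and let $\Phi(z)=\varphi_1(x_1)\otimes\dots\otimes\varphi_p(x_p)$. Define
$$W_l=\Big(\frac1M\sum_{i=1}^M\varphi_l(X_i^l)\varphi_l(X_i^l)^\top+\frac IM\Big)^{-1},\qquad W=W_1\otimes\dots\otimes W_p,$$
$$\hat b=\frac1N\sum_{i=1}^N\{\Phi(Z_i)-\Phi(\tilde Z_i)\},\qquad \hat u(z)=\langle W\hat b,\Phi(z)\rangle .$$
The function $\hat u$ is a shrunken estimate of $g$. With $Y_i=\hat u(Z_i')-\hat u(\tilde Z_i')$ and the convention $0/0=0$, the statistic is
$$T=\frac{\sum_{i=1}^NY_i}{\big(\sum_{i=1}^NY_i^2\big)^{1/2}}.$$

**The features.** Fix a degree $q\ge0$ and levels $J=(J_1,\dots,J_p)$. The numbers $2^{-J_l}$ play the role of bandwidths. Let $(e_a)$ be the Lagrange basis for the polynomials on $[0,1]^{d_l}$ of degree at most $q$ in each coordinate, with nodes $\{(i+1/2)/(q+1):0\le i\le q\}^{d_l}$. Put $\lambda_l=\sup_x\sum_a|e_a(x)|$. For a dyadic cube $C$, let $e_{C,a}$ be $e_a$ transported to $C$ and extended by zero, and let $x_{C,a}$ be the corresponding node. We take for $\varphi_l$ the vector with coordinates
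$$\frac{e_{C,a}}{\sqrt2\,\lambda_l\,(J_l-j+1)},\qquad 0\le j\le J_l,\quad C\text{ of level }j,\quad a\text{ arbitrary}.\tag{2.2}$$
Its norm is at most one because $\sum_{i\ge1}i^{-2}<2$. The resulting statistic is denoted by $T_{q,J}$.

Finally, put
$$\alpha_{q,J}=\frac{\alpha}{(q+1)(q+2)\prod_l(J_l+1)(J_l+2)}.$$
The *aggregated test* rejects $\mathcal H_0$ when $T_{q,J}>\sqrt{2\log(1/\alpha_{q,J})}$ for some $q,J_1,\dots,J_p\le(\log n)^2$.

Constants, including those implied by $\lesssim$ and $\asymp$, may depend on $p$, $d_l$, $\mathbf s$, $L$, $A$, $\nu_l$, $\alpha$ and $\beta$. They never depend on $n$, $m$ or the particular law in the class. We write $\preceq$ for the semidefinite order.

## 3. Main results

**Theorem 3.1.** *Let $\mathbf s\in(0,\infty)^p$, $L>0$ and $\alpha,\beta>0$ with $\alpha+\beta<1$. For all large $n$ and all $m\ge0$,*
$$\varepsilon_n^*\asymp\varepsilon_n(1).$$
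*In particular, when $m=0$,*
$$\varepsilon_n^*\asymp\begin{cases}n^{-2/(4+\gamma)}&\text{if }2\gamma_*-\gamma\le4,\\[2pt] n^{-3/(4+\gamma+\gamma_*)}&\text{if }2\gamma_*-\gamma>4.\end{cases}$$
*The lower bound remains true if both hypotheses are restricted to absolutely continuous laws.*

**Remark 3.1.** For two vectors with a common exponent $s$, the second regime occurs when $|d_1-d_2|>4s$. For two real variables it occurs when $|1/s_1-1/s_2|>4$. The classical rate is restored once $n+m\gtrsim n^{2\gamma_*/(4+\gamma)}$, and not earlier. The loss is therefore caused entirely by ignorance of the marginals.

**Remark 3.2.** For the laws used in the lower bound, the difference $f-\prod_lf_l$ is also Hölder with exponents $\mathbf s$. So when $2\gamma_*-\gamma>4$, a restriction such as bounded marginal densities is necessary for the classical rate even if the smoothness is imposed on this difference, as it is by Albert et al. (2022) and Berrett, Kontoyiannis and Samworth (2021).

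The next three theorems give the upper bound. The first concerns the level. It rests on the symmetry argument of Efron (1969) and needs no resampling.

**Theorem 3.2.** *Under every product law, for any features and any $t>0$, we have $\mathbb P(T>t)\le e^{-t^2/2}$. Consequently the aggregated test has level $\alpha$.*

The second bounds the power without any smoothness assumption. Put
$$S_l=\int\varphi_l\varphi_l^\top d\mu_l,\qquad R_l=\operatorname{rank}S_l,\qquad \|\theta\|_M^2=\Big\langle\theta,\bigotimes_{l=1}^p(S_l+I/M)\,\theta\Big\rangle,$$
and assume that $R_l\ge1$, as is the case for (2.2).

**Theorem 3.3.** *Let $P$ be any law, and let $B\ge1$ satisfy $\int\Phi\Phi^\top dP\preceq B\int\Phi\Phi^\top dQ$. There is a constant $C$, depending only on $p$, $B$ and $\beta$, with the following property. If $t\ge1$ and, for some $\theta\ne0$,*
$$\frac{N}{\|\theta\|_M^2}\Big(\int\langle\theta,\Phi\rangle\,d(P-Q)\Big)^2\ge C\Big\{t\prod_{l=1}^p\min(M,R_l)^{1/2}+t^2\prod_{l=1}^p\log(2R_l)\Big\},\tag{3.1}$$
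*then $\mathbb P(T>t)\ge1-\beta$.*

The third evaluates (3.1) for the multiscale features.

**Theorem 3.4.** *Compute $\varepsilon_n$ with $\gamma_l=\nu_l/s_l$, and put $q=\lceil\max_ls_l\rceil-1$. There is a constant $C$ such that, for all large $n$, all $m\ge0$ and all $1\le t\le\log n$, one can choose $J_l\lesssim\log n$ for which*
$$\mathbb P(T_{q,J}>t)\ge1-\beta$$
*whenever $P\in\mathcal P(\mathbf s,L)$ satisfies (A) and $\chi(P)\ge C\varepsilon_n(t^2)$.*

**Remark 3.3.** The upper bound needs only separation in $\chi(P)$, whereas the lower bound holds in $L_1$. The mutual information lies between $\frac12\|P-Q\|_1^2$ and $\chi(P)^2$. Its minimax separation is therefore of order $\varepsilon_n(1)^2$.

**Remark 3.4.** When every $s_l\le1$ and $m=0$, the $L_1$ upper bound of Theorem 3.1 can also be derived by binning the data and applying the test of Diakonikolas and Kane (2016); compare (1.1). This reduction fails for higher smoothness. Let $p=2$, let $y$ denote the first coordinate of $x_1$, and let $\mu_1$ be uniform on the two hyperplanes $y=a\pm\varepsilon$. Take $g=(y-a)v(x_2)$, where $v$ is smooth, centred under $\mu_2$ and not null. Then $g$ is infinitely differentiable and $\|P-Q\|_1\asymp\varepsilon$. Yet the binned law is a product unless the grid separates the two hyperplanes. To cover every $a$ one needs mesh of order $\varepsilon$ rather than $\varepsilon^{1/s}$.

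## 4. Local alternatives

The aggregated test is consistent against every dependent law. In each fixed direction it also detects every departure larger than $n^{-1/2}$.

**Theorem 4.1.** *Fix marginals $\mu_1,\dots,\mu_p$ and a nonzero finite signed measure $\delta$. Suppose that $P_n=Q+a_n\delta$ is a probability measure with these marginals and that $\sqrt n\,a_n\to\infty$. Then the power of the aggregated test against $P_n$ tends to one.*

**Remark 4.1.** A constant $a_n$ gives consistency against any fixed dependent law, with or without a density. The choice $a_n=n^{-1/2}h_n^{-d/4}$ with $h_n\to0$ gives the local alternatives of Berrahou, Bouzebda and Douge (2021, Theorem 4.1). The limiting power of their test against these alternatives is smaller than one.

## 5. Bandwidth selection

The proof of Theorem 3.4 shows that the optimal bandwidth for the $l$th vector is of order $\varepsilon_n(1)^{1/s_l}$. With a common exponent $s$ and $d=\sum_ld_l$, this is $n^{-2/(4s+d)}$ in the first regime, which satisfies $nh_n^{3d}\to\infty$ only if $s>5d/4$. In the second regime the optimal bandwidth is so small that the cubes partitioning the range of one vector outnumber the observations.

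These bandwidths depend on unknown quantities. The next theorem shows that aggregation is an optimal way of choosing them.

**Theorem 5.1.** *Let $\alpha,\beta>0$ with $\alpha+\beta<1$, and let $L>0$.*

*(i) For every $\mathbf s$, $A$ and $(\nu_l)$ there is a constant $C$ such that, for all large $n$ and all $m$, the aggregated test has power at least $1-\beta$ against every $P\in\mathcal P(\mathbf s,L)$ that satisfies (A) and*
$$\chi(P)\ge C\varepsilon_n(\log\log n).$$
*Here $\varepsilon_n$ is computed with $\gamma_l=\nu_l/s_l$.*

*(ii) Let $\mathcal S\subset(0,\infty)^p$ be open and nonempty. There is $c>0$ such that, for all large $n$ and all $m$, every level $\alpha$ test has power less than $1-\beta$ against some $P\in\mathcal P(\mathbf s,L)$ with $\mathbf s\in\mathcal S$ and*
$$\|P-Q\|_1\ge c\,\varepsilon_n(\log\log n).$$
*Here $\varepsilon_n$ is computed with $\gamma_l=d_l/s_l$.*

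The set $\mathcal S$ can be taken inside either regime. In both, adaptation therefore costs exactly the replacement of $n^2$ by $n^2/\log\log n$ in (2.1).

## 6. Concluding remarks

The classical rate for testing independence survives the removal of every assumption on the marginals if and only if $2\gamma_*-\gamma\le4$. Otherwise a slower rate is optimal. One test, with a finite-sample critical value and no tuning parameter, is adaptively optimal in both cases.

The results concern orders of magnitude. The sample splitting was chosen to keep the proofs short and will be wasteful at moderate sample sizes, and we have made no numerical study. Three questions remain: the sharp constants, the optimal separation for a given collection of marginals, and the rates when the ratio $dP/dQ$ is unbounded.

## Appendix A. Proofs of the theorems

Lemma B.1 controls the matrices $W_l$ and leads to Theorem 3.3. Lemma B.2 constructs a vector $\theta$ whose norm is small for all marginals. Lemma B.3 contains both lower bounds.

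**Proof of Theorem 3.2.** Under $\mathcal H_0$, the points $Z_i'$ and $\tilde Z_i'$ are independent, identically distributed, and independent of $\hat u$. Given $\hat u$, the $Y_i$ are thus independent and symmetric. Given also $|Y_1|,\dots,|Y_N|$, the statistic $T$ is a sum of independent random signs with coefficients of Euclidean norm at most one. Hoeffding's inequality gives the first claim. The second follows from $\sum_{q,J}\alpha_{q,J}\le\alpha$. ∎

**Proof of Theorem 3.3.** Put $S=\bigotimes_lS_l=\int\Phi\Phi^\top dQ$ and $b=\int\Phi\,d(P-Q)$. Define
$$\Delta=\langle b,Wb\rangle,\qquad F^2=\operatorname{tr}(WSWS),\qquad \omega=\|W^{1/2}SW^{1/2}\|_{\rm op}.$$

*Step 1: conditioning on $W$.* The vector $\hat b$ has mean $b$ and covariance at most $(1+B)S/N$. Also $\langle b,WSWb\rangle\le\omega\Delta$. Hence $\int\hat u\,d(P-Q)=\langle\hat b,Wb\rangle$ has mean $\Delta$ and variance at most $(1+B)\omega\Delta/N$. Moreover,
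$$\mathbb E\int\hat u^2dQ=\mathbb E\langle\hat b,WSW\hat b\rangle\le\omega\Delta+(1+B)F^2/N.$$

Given $\hat u$, the $Y_i$ are independent, with mean $\int\hat u\,d(P-Q)$ and second moment at most $2(1+B)\int\hat u^2dQ$. Let $\bar Y$ be their average and put $V=\omega\Delta+F^2/N$. Conditionally on $W$,
$$\mathbb E\bar Y=\Delta,\qquad \max\{N\operatorname{Var}\bar Y,\ \mathbb EY_1^2\}\le3(1+B)^2V.$$

Put $V'=12(1+B)^2V/\beta$. By the inequalities of Chebyshev and Markov, with conditional probability at least $1-\beta/2$,
$$\bar Y\ge\Delta-\sqrt{V'/N}\qquad\text{and}\qquad \frac1N\sum_iY_i^2\le V'.$$
On this event $T\ge\Delta\sqrt{N/V'}-1$, provided that the right-hand side is positive. So $T>t$ if $N\Delta^2>4t^2V'$. This holds as soon as
$$N\Delta\ge C_1(tF+t^2\omega),\tag{A.1}$$
for a suitable $C_1=C_1(B,\beta)$.

*Step 2: the matrix $W$.* The $W_l$ are independent, so $\mathbb E\,W^{-1}=\bigotimes_l(S_l+I/M)$. By the Cauchy–Schwarz and Markov inequalities, with probability at least $1-\beta/6$,
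$$\Delta\ge\frac{\langle\theta,b\rangle^2}{\langle\theta,W^{-1}\theta\rangle}\ge\frac\beta6\,\frac{\langle\theta,b\rangle^2}{\|\theta\|_M^2}.$$

Both $F^2$ and $\omega$ factorize over $l$. By Lemma B.1(i), independence and Markov's inequality, with probability at least $1-\beta/6$,
$$F^2\le\frac6\beta\,48^p\prod_l\min(M,R_l).$$
By Lemma B.1(ii) with $\lambda=16\log(6pR_l/\beta)$, with probability at least $1-\beta/6$,
$$\omega\le\prod_l32\log(6pR_l/\beta).$$
On the intersection of these three events, (3.1) with $C$ large enough implies (A.1). ∎

**Proof of Theorem 3.4.** Put $\varepsilon=C_*\varepsilon_n(t^2)$, where $C_*\ge1$ is chosen below. For large $n$,
$$n^{-2/(4+\gamma)}\le\varepsilon\le n^{-c}\tag{A.2}$$
for some $c>0$. Take $J$ and $\theta$ from Lemma B.2, and put $u=\langle\theta,\Phi\rangle$ and $\kappa_l=\varepsilon^{-\gamma_l}$. Then $J_l\lesssim\log n$. Since $|g|\le L$, we may take $B=1+L$. The implied constants below do not depend on $C_*$.

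*The left-hand side of (3.1).* Write $\chi=\chi(P)\ge\varepsilon$. Since $|u-g|\le\varepsilon/2$ almost everywhere for $Q$,
$$\int u\,d(P-Q)=\int ug\,dQ\ge\chi^2/2,\qquad \|u\|_{L_2(Q)}\le2\chi.$$
By (A.2), the last term in (B.1) is at most $\varepsilon^2$ for large $n$. Thus $\|\theta\|_M^2\lesssim\chi^2\prod_l(1+\kappa_l/M)$, and the left-hand side of (3.1) is at least a constant times
$$n\varepsilon^2\Big/\prod_l(1+\kappa_l/M).\tag{A.3}$$

*The right-hand side of (3.1).* Every coordinate of $\varphi_l$ is a polynomial on each cube of level $J_l$. By (A), it follows that $R_l\le(q+1)^{d_l}A2^{J_l\nu_l}\lesssim\kappa_l$. By (A.2), each $\min(M,\kappa_l)$ grows at least like a power of $n$, so the logarithmic term is negligible. The expression in braces is therefore at most a constant times
$$t\prod_l\min(M,\kappa_l)^{1/2}.\tag{A.4}$$

*Comparison.* For every $\kappa>0$,
$$(1+\kappa/M)\min(M,\kappa)^{1/2}\le2\kappa^{1/2}\max(1,\kappa/M)^{1/2}.$$
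Choose $l_*$ with $\gamma_{l_*}=\gamma_*$. For $l\ne l_*$ we have $\gamma+\gamma_*\ge3\gamma_l$. Since $\varepsilon\ge(n+m)^{-3/(4+\gamma+\gamma_*)}$, this gives $\kappa_l\le n+m\asymp M$. Thus only the index $l_*$ can contribute a large factor $\kappa_l/M$. The ratio of (A.3) to (A.4) is then at least a constant times
$$\frac1t\Big[n^2\varepsilon^{4+\gamma}\min\{1,(n+m)\varepsilon^{\gamma_*}\}\Big]^{1/2}\ge C_*^2,$$
where we used (2.1). For $C_*$ large enough, (3.1) holds and Theorem 3.3 applies. ∎

**Proof of Theorem 3.1.** For the upper bound, apply Theorems 3.2 and 3.4 with $\nu_l=d_l$ and $t=\max\{1,\sqrt{2\log(1/\alpha)}\}$. Then use $\chi(P)\ge\|P-Q\|_1$.

For the lower bound, relabel the vectors so that $\gamma_1=\gamma_*$. Put $\varepsilon=\varepsilon_n(1)$ and $J_l=\lceil s_l^{-1}\log_2(1/\varepsilon)\rceil$. In the notation of Lemma B.3, $k\ge\varepsilon^{-\gamma}$ and $k_1\ge\varepsilon^{-\gamma_*}$. By (2.1),
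$$n^2\varepsilon^4\le k\max\{1,k_1/(n+m)\}.$$
Apply Lemma B.3 with $R=1$, $\rho_1=c\varepsilon$ and $x=c^4$. Since $\rho_12^{J_ls_l}\le2^{s_l}c$, the bound (B.2) shows that the alternatives belong to $\mathcal P(\mathbf s,L)$ when $c$ is small. Their distance from independence is at least a constant times $c\varepsilon$. Against one of them the power is at most
$$\alpha+\tfrac12(e^{Cc^4}-1)^{1/2}+5/n,$$
which is less than $1-\beta$ for small $c$ and large $n$. ∎

**Proof of Theorem 4.1.** Products of dyadic cubes of a common level determine a finite signed measure. So there are a level $j$ and a product $C$ of cubes of level $j$ with $\delta(C)\ne0$. Take $q=0$ and $J=(j,\dots,j)$. Then $\mathbf 1_C=\langle\theta,\Phi\rangle$ for a fixed $\theta$, and $\|\theta\|_M^2\le2^p|\theta|^2$.

The map $\Phi$ is constant on each product of cubes of level $j$. If such a product is $Q$-null, one of its factors is null for the corresponding marginal, so it is $P_n$-null as well. We may therefore take for $B$ the reciprocal of the smallest positive $Q$-measure of these products, and this does not depend on $n$.

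For a fixed threshold, the right-hand side of (3.1) is bounded. The left-hand side is at least a constant times $na_n^2$, which tends to infinity. Theorem 3.3 therefore applies for every $\beta$ once $n$ is large. ∎

**Proof of Theorem 5.1.** (i) All the thresholds of the aggregated test are at most $t=C_0\sqrt{\log\log n}$, for some constant $C_0$. Apply Theorem 3.4 with this $t$. For large $n$, the pair $(q,J)$ that it provides is among those used by the test.

(ii) We may assume that $\mathcal S$ is bounded. Choose $\mathbf s^\circ\in\mathcal S$ for which the largest ratio $d_l/s^\circ_l$ is attained only once, and relabel so that it is attained at $l=1$. Put $\Lambda=\log\log n$, and let $\varepsilon^\circ$ be the value of $\varepsilon_n(\Lambda)$ at $\mathbf s^\circ$. Then $\log(1/\varepsilon^\circ)\asymp\log n$.

Let $J_l=\lceil\log_2(1/\varepsilon^\circ)/s_l^\circ\rceil$ and $R=\lfloor\tau\log n\rfloor$. For $1\le i\le R$, let $J^i$ be obtained from $J$ by adding $i$ to its second entry. In the notation of Lemma B.3, define $\eta_i$ and $\mathbf s^i$ by
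$$n^2\eta_i^4=\Lambda\,k^{(i)}\max\{1,k_1/(n+m)\},\qquad s_l^i=\log_2(1/\eta_i)/J_l^i.$$
By (2.1), $\eta_i\asymp\varepsilon^\circ2^{id_2/4}$. Hence $\mathbf s^i=\mathbf s^\circ+O(\tau)+o(1)$, uniformly in $i$.

For small $\tau$ and large $n$, every $\mathbf s^i$ thus lies in $\mathcal S$ and has its largest ratio at $l=1$. Since $2^{J_l^id_l}=\eta_i^{-d_l/s_l^i}$, the equation defining $\eta_i$ is (2.1) for $\mathbf s^i$. So $\eta_i$ is the value of $\varepsilon_n(\Lambda)$ at $\mathbf s^i$.

Apply Lemma B.3 with $\rho_i=c\eta_i$ and $x=c^4\Lambda$. By (B.2), the $i$th family of alternatives lies in $\mathcal P(\mathbf s^i,L)$ when $c$ is small. If also $Cc^4<1$, then $e^{Cx}=(\log n)^{Cc^4}=o(R)$. The power against some alternative is therefore at most $\alpha+o(1)$. ∎

## Appendix B. Technical lemmas

The first lemma concerns a single vector, so we drop the index $l$.

**Lemma B.1.** *For any feature map into the unit ball and any marginal law:*

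*(i) $\mathbb E\operatorname{tr}(WSWS)\le48\min(M,R)$;*

*(ii) for $\lambda\ge1$, we have $S\preceq2\lambda W^{-1}$ with probability at least $1-Re^{-\lambda/16}$.*

**Proof.** (i) Let $v_1,\dots,v_{M+2}$ be independent copies of $\varphi(X)$, the first $M$ of which define $W$. Put
$$\Sigma=I+\sum_{i\le M}v_iv_i^\top,\qquad U=(v_{M+1},v_{M+2}),\qquad G=U^\top\Sigma^{-1}U.$$
Since $W=M\Sigma^{-1}$, we have $\mathbb E\operatorname{tr}(WSWS)=M^2\,\mathbb EG_{12}^2$.

Let $H$ be the square matrix of order $M+2$ with entries $v_i^\top(\Sigma+UU^\top)^{-1}v_j$. Its lower right $2\times2$ block is
$$G(I+G)^{-1}=I-(I+G)^{-1},$$
whose off-diagonal entry is $G_{12}/\det(I+G)$. As $G_{11}$ and $G_{22}$ are at most one, $\det(I+G)\le4$. Hence $|G_{12}|\le4|H_{M+1,M+2}|$.

The matrix $H$ is symmetric, with eigenvalues in $[0,1]$. Its rank is at most $\min(M+2,R)$, because the $v_i$ lie almost surely in the range of $S$. Therefore $\sum_{i,j}H_{ij}^2\le\min(M+2,R)$. By exchangeability,
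$$\mathbb EH_{M+1,M+2}^2\le\frac{\min(M+2,R)}{(M+2)(M+1)},$$
and (i) follows.

(ii) If $\lambda>M$, then $S\preceq I\preceq MW^{-1}$ and there is nothing to prove. Otherwise, work in the range of $S$ and put $K=MS+\lambda I$. The matrices
$$K^{-1/2}\big(v_iv_i^\top+\lambda I/M\big)K^{-1/2},\qquad 1\le i\le M,$$
are independent and positive semidefinite. Their norms are at most $1/\lambda+1/M\le2/\lambda$, and their expectations sum to $I$. By Fact C.1, with probability at least $1-Re^{-\lambda/16}$,
$$\lambda MW^{-1}\succeq\sum_{i\le M}v_iv_i^\top+\lambda I\succeq K/2\succeq MS/2.\qquad∎$$

**Lemma B.2.** *Let $P\in\mathcal P(\mathbf s,L)$ satisfy (A). Put $\gamma_l=\nu_l/s_l$ and $q=\lceil\max_ls_l\rceil-1$, and let $0<\varepsilon<1$. There are levels $J_l$, not depending on $P$, with $2^{J_ls_l}\asymp1/\varepsilon$, and a vector $\theta$, such that $u=\langle\theta,\Phi\rangle$ satisfies $|u-g|\le\varepsilon/2$ almost everywhere for $Q$ and*
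$$\|\theta\|_M^2\lesssim\|u\|_{L_2(Q)}^2+\varepsilon^2\prod_l\Big(1+\frac{\varepsilon^{-\gamma_l}}M\Big)+\frac{\log^{3p}(2/\varepsilon)}M.\tag{B.1}$$

**Proof.** *Interpolation.* Let $E_{l,j}$ be the operator of Lagrange interpolation in the variable $x_l$ on the cubes of level $j$. Its norm on bounded functions is at most $\lambda_l$, and operators acting on different variables commute. It reproduces polynomials of degree at most $q$, so Taylor's formula gives
$$\|g-E_{l,j}g\|_\infty\lesssim2^{-js_l}.$$
Put $D_{l,0}=E_{l,0}$ and $D_{l,j}=E_{l,j}-E_{l,j-1}$ for $j\ge1$. Then $\|D_{l,j}g\|_\infty\lesssim2^{-js_l}$.

Let $J_l$ be the least integer with $2^{-J_ls_l}\le c_0\varepsilon$. For a small enough constant $c_0\le1$, telescoping over $l$ gives $\|g-\prod_lE_{l,J_l}g\|_\infty\le\varepsilon/2$.

*The vector $\theta$.* A coordinate of $\Phi$ is indexed by $(j_l,C_l,a_l)_{l\le p}$. If $\mu_l(C_l)>0$ for every $l$, let the corresponding entry of $\theta$ be
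$$\Big(\prod_lD_{l,j_l}g\Big)(x_{C_1,a_1},\dots,x_{C_p,a_p})\ \prod_l\sqrt2\,\lambda_l(J_l-j_l+1).$$
Let all other entries be zero. On $C_1\times\dots\times C_p$, the function $\prod_lD_{l,j_l}g$ is a polynomial equal to its own interpolant. Since $\sum_{j\le J_l}D_{l,j}=E_{l,J_l}$, we obtain $u=\prod_lE_{l,J_l}g$ almost everywhere for $Q$.

*The norm of $\theta$.* Expanding the tensor product gives
$$\|\theta\|_M^2=\sum_{\Gamma\subset\{1,\dots,p\}}M^{-|\Gamma|}\int|\theta_\Gamma|^2\prod_{l\notin\Gamma}d\mu_l,$$
where $\theta_\Gamma$ is the contraction of $\theta$ with the vectors $\varphi_l(x_l)$, $l\notin\Gamma$. The term $\Gamma=\emptyset$ is $\|u\|^2_{L_2(Q)}$.

Now let $\Gamma\ne\emptyset$. Almost everywhere, each nonzero entry of $\theta_\Gamma$ is $\prod_{l\in\Gamma}\sqrt2\,\lambda_l(J_l-j_l+1)$ times a value of the function
$$\prod_{l\notin\Gamma}E_{l,J_l}\prod_{l\in\Gamma}D_{l,j_l}\,g.$$
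Because the operators commute, this function is bounded by a constant times $\min_{l\in\Gamma}2^{-j_ls_l}$. Put $\gamma_\Gamma=\sum_{l\in\Gamma}\gamma_l$. Bounding the minimum by the geometric mean with weights $\gamma_l/\gamma_\Gamma$ gives
$$\min_{l\in\Gamma}2^{-2j_ls_l}\le\prod_{l\in\Gamma}2^{-2j_l\nu_l/\gamma_\Gamma}.$$
Counting the cubes by means of (A), we obtain
$$|\theta_\Gamma|^2\lesssim\prod_{l\in\Gamma}\sum_{j=0}^{J_l}(J_l-j+1)^2\,2^{j\nu_l(1-2/\gamma_\Gamma)}.$$

If $\gamma_\Gamma>2$, each sum has the order of its last term, and the product has order $\varepsilon^{2-\gamma_\Gamma}=\varepsilon^2\prod_{l\in\Gamma}\varepsilon^{-\gamma_l}$. If $\gamma_\Gamma\le2$, the product is at most $\prod_l(J_l+1)^3$. Summing over $\Gamma$ gives (B.1). ∎

For the last lemma, take $\psi$ from Fact C.2, with $r$ larger than every exponent under consideration. Let $\Psi$ be the product of $\psi$ over all $\sum_ld_l$ coordinates. A *box of scale $J$* is a product $C=C_1\times\dots\times C_p$ in which $C_l$ is a dyadic cube of level $J_l$. Let $\Psi_C$ be $\Psi$ transported to $C$.

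Consider a function $g=\rho\sum_C\xi_C\Psi_C$, where the sum runs over the boxes of scale $J$ and $|\xi_C|\le1$. The terms have disjoint supports. So the derivatives of order $a\le r$ in $x_l$ are $O(\rho2^{aJ_l})$. For $a<r$, their increments over a distance $h$ are $O(\rho2^{aJ_l}\min\{1,2^{J_l}h\})$. Hence, as a function of $x_l$,
$$\|g\|_{s_l}\lesssim\rho\,2^{J_ls_l}.\tag{B.2}$$

**Lemma B.3.** *Let $J^1,\dots,J^R$ be scales with a common first entry $J_1$ and distinct second entries. Put $k_1=2^{J_1d_1}$, $k^{(i)}=\prod_l2^{J^i_ld_l}$ and $\bar n=n+m$. Suppose that $0<\rho_i\le1/\|\Psi\|_\infty$, that $0<x\le\min(k_1,\bar n)$, and that*
$$n^2\rho_i^4\le x\,k^{(i)}\max(1,k_1/\bar n),\qquad 1\le i\le R.$$
*Consider any test that has level $\alpha$ over the absolutely continuous product laws. There are an index $i$ and an absolutely continuous law $P$ such that:*

- *$dP=(1+g)\,dQ$, where $g$ has the above form with scale $J^i$ and amplitude $\rho_i$;*
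- *$\|P-Q\|_1\ge\rho_i\|\Psi\|_1/6$;*
- *the power against $P$ is at most $\alpha+\frac12\{(e^{Cx}-1)/R\}^{1/2}+5/n$.*

*The constant $C$ depends only on $\Psi$.*

**Proof.** *Step 1: the priors.* Call the $k_1$ cubes of level $J_1$ in $[0,1]^{d_1}$ *cells*. If $k_1\le4\bar n$, declare every cell light and put $\pi=0$. Otherwise declare the cells heavy independently with probability $\pi=\bar n/k_1$, and light if not. Let $\tilde\mu$ be uniform on each cell, with mass $1/k_1$ on a light cell and $1/\bar n$ on a heavy one. Let $\Omega$ be its total mass. Let $\tilde Q$ be the product of $\tilde\mu$ with Lebesgue measure on the other variables.

Under prior $0$, put $\tilde P=\tilde Q$. Under prior $i$, put
$$d\tilde P=(1+g)\,d\tilde Q,\qquad g=\rho_i\sum_C\xi_C\Psi_C.$$
Here the sum runs over the boxes of scale $J^i$ whose first factor is light, and the $\xi_C$ are independent random signs.

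Let $P=\tilde P/\Omega$. Since $\int\psi=0$, the marginals of $P$ are those of $\tilde Q/\Omega$. Hence $Q=\tilde Q/\Omega$ and $dP=(1+g)\,dQ$. The difference of the Lebesgue densities of $P$ and $Q$ is $g/\Omega$, which justifies Remark 3.2.

By Chebyshev's inequality, with probability at least $1-1/n$ there are at most $2\bar n$ heavy cells. On this event the light cells have total mass at least $1/2$, and $1/2\le\Omega\le3$. Therefore $\|P-Q\|_1\ge\rho_i\|\Psi\|_1/6$ under prior $i$.

*Step 2: Poissonization.* Observe two independent Poisson processes, with intensities $4n\tilde P$ and $4\bar n\tilde\mu$. If they contain at least $n$ and $m$ points respectively, apply the test to that many points, chosen at random. The unpaired observations of $X^2,\dots,X^p$ are uniform and can be simulated. If there are too few points, accept. When $\Omega\ge1/2$, this happens with probability at most $4/n$, again by Chebyshev's inequality.

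The new test rejects with probability at most $\alpha$ under prior $0$. Under prior $i$, it rejects with probability at least the smallest power of the original test over the laws described in the lemma, minus $5/n$. It remains to compare the laws of the Poisson data.

*Step 3: one cell.* Under each prior, the data from different cells are independent and, up to translation, identically distributed. Let $\mathsf H$ be their law in a heavy cell, and $\mathsf L_i$ their law in a light cell under prior $i$. Put
$$\mathsf F_i=\pi\mathsf H+(1-\pi)\mathsf L_i,\qquad 0\le i\le R.$$
Let $K$ and $K'$ be the numbers of paired and unpaired points in the cell, and let $z_1,\dots,z_K$ be the paired points. Then
$$\ell_i:=\frac{d\mathsf L_i}{d\mathsf L_0}=\mathbb E_\xi\prod_{a=1}^K\{1+g(z_a)\}.$$
In particular, $\ell_i=1$ when $K\le1$.

Let $g'$ be an independent copy of $g$, and integrate over the part of the cube lying above the cell. This part contains $k^{(i)}/k_1$ boxes, so
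$$\int\ell_i^2\,d\mathsf L_0=\mathbb E\exp\Big(4n\int gg'\Big)=\cosh\Big(\frac{4n\rho_i^2\|\Psi\|_2^2}{k^{(i)}}\Big)^{k^{(i)}/k_1}\le\exp\Big(\frac{8\|\Psi\|_2^4\,x}{\min(k_1,\bar n)}\Big).$$
Since $x\le\min(k_1,\bar n)$, it follows that
$$\int(\ell_i-1)^2d\mathsf L_0\le\frac{C_1x}{\min(k_1,\bar n)}.\tag{B.3}$$

The ratio $w=d\mathsf F_0/d\mathsf L_0$ depends only on $(K,K')$. If $k_1>4\bar n$ and $K\ge2$, then
$$w\ge\pi\,e^{-4(n+\bar n)/\bar n}\,(k_1/\bar n)^{K+K'}\ge e^{-8}k_1/\bar n.$$
If $k_1\le4\bar n$, then $w=1$. In both cases,
$$1/w\le e^8\min(k_1,\bar n)/k_1\qquad\text{on }\{K\ge2\}.$$

Define
$$c_{ii'}=\int\Big(\frac{d\mathsf F_i}{d\mathsf F_0}-1\Big)\Big(\frac{d\mathsf F_{i'}}{d\mathsf F_0}-1\Big)d\mathsf F_0=(1-\pi)^2\int\frac{(\ell_i-1)(\ell_{i'}-1)}{w}\,d\mathsf L_0.$$
The bound on $1/w$ and (B.3) give $c_{ii}\le Cx/k_1$.

For $i\ne i'$, the two perturbations are orthogonal, because they use different levels in the second vector. Under $\mathsf L_0$ and given $(K,K')$, the points are independent and uniform. Hence $\ell_i$, $\ell_{i'}$ and $\ell_i\ell_{i'}$ all have conditional mean one. This gives $c_{ii'}=0$.

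*Step 4: conclusion.* The chi-square divergence of $R^{-1}\sum_{i=1}^R\mathsf F_i^{\otimes k_1}$ from $\mathsf F_0^{\otimes k_1}$ equals
$$\frac1{R^2}\sum_{i,i'}\{(1+c_{ii'})^{k_1}-1\}\le\frac{e^{Cx}-1}R.$$
The rejection probabilities of any test under these two laws differ by at most half the square root of this quantity. Together with Step 2, this proves the lemma. ∎

## Appendix C. Two known results

**Fact C.1** (Tropp, 2012, Theorem 1.1). *Let $A_1,\dots,A_M$ be independent positive semidefinite matrices of order $R$, with $\|A_i\|_{\rm op}\le b$ and $\sum_i\mathbb EA_i=I$. Then $\sum_iA_i\succeq I/2$ with probability at least $1-Re^{-1/(8b)}$.*

**Fact C.2** (Daubechies, 1992, Chapters 6 and 7). *For every integer $r$ there is a nonzero $\psi\in C^r(\mathbb R)$, supported in $[0,1]$, with $\int\psi=0$, such that the functions $\psi(2^j\cdot-c)$, for $j\ge0$ and $c\in\mathbb Z$, are pairwise orthogonal.*

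Such a function is obtained from a compactly supported orthonormal wavelet by an integer translation and a dilation by a power of two.
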